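\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\U}{\mathcal{U}}
\newcommand{\Meas}{\mathfrak{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\law}{\operatorname{law}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\GS}{\downarrow^{\mathrm{GS}}}

\title{Generic stability and independent sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study generic stability in arbitrary first-order theories. We show that it is transitive: if $\tp(a/A)$ and $\tp(c/Aa)$ are generically stable, then so is $\tp(ac/A)$. The second type may be partial, and the analogous statement holds for Keisler measures. This extends the recent theorem of Conant, Gannon, and Hanson on Morley products, and implies that generically stable groups are closed under extensions. We also answer a question of the same authors: a Borel-definable measure is generically stable exactly when its independent sequences do not have the order property.
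\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Generically stable types are those along which independence behaves as in a stable theory, however wild the rest of the theory may be. In the general form due to Pillay and Tanovi\'c \cite{PT}, an invariant type is generically stable if each of its Morley sequences converges to it. The notion has been extended to partial types by Simon \cite{Sim}, and to Keisler measures by Hrushovski, Pillay, and Simon \cite{HPS} and by Conant, Gannon, and Hanson \cite{CGH23, CGH26}.

The analogy with stability suggests two problems. First, is generic stability \emph{transitive}? That is, does it pass from $\tp(a/A)$ and $\tp(c/Aa)$ to $\tp(ac/A)$? Second, is it equivalent to the absence of an \emph{order property}?

Transitivity holds for stably dominated types \cite{HHM}, and is folklore in NIP theories. Outside NIP, even the case of a Morley product, where the second type does not depend on $a$, was a well-known question \cite[Question 4.1]{CGH23}. That case was settled for NTP$_2$ theories in \cite{CGH23} and very recently for all theories, and for measures, in \cite[Theorem 1.3]{CGH26}. For partial types, Simon showed that already products can fail to be generically stable \cite[Section 2]{Sim}, while Kaplan, Ramsey, and Simon proved transitivity in treeless theories \cite[Proposition 4.6]{KRS}. We know of no earlier proof of transitivity for complete types in an arbitrary theory.

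The second problem has a classical positive answer for types. For measures, it was shown in \cite[Proposition 2.6]{CGH23} that generic stability excludes the order property. The converse was posed there as an open question, with the comment that it was unclear whether the absence of the order property implies any standard tameness property of the measure\footnote{The sequel \cite{CGH26} characterizes generic stability by an order property condition, found in the course of work on a question that it leaves open. We make no use of that characterization. Our claim concerns the original condition of \cite{CGH23}.}.

It is instructive to see where the direct arguments stop. Let $\seq{a_i c_i : i < \omega}$ be a Morley sequence of pairs and let $b$ be a parameter. Generic stability of the second type says that few independent points of any \emph{single} fiber depend on $b$. But the sequence has only one point in each fiber, so it seems that all of its points could depend on $b$. For measures, a failure of convergence gives one parameter for each cut of a sequence. Putting these together, however, produces \emph{random} parameters, whereas the order property asks for actual ones.

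We get around both obstacles with an argument that has a parallel in Boney and Vasey's work on good frames \cite{BV}. Faced with an independence notion that could not be extended to arbitrary tuples, they restricted attention to \emph{independent sequences}. These can be concatenated, they satisfy local character, and above all they have a unique type, so any two can be amalgamated by identifying their terms (\cite[Theorem 4.7, Lemma 4.8, Theorem 4.13]{BV}). We use a similar identification to carry along whatever is attached to a sequence. For the first problem, it moves dependent points from some fibers into others, until one fiber has too many. For the second, it glues all the cuts along one sequence, whose law then turns out to survive conditioning on the parameters. No result on abstract elementary classes is needed.

Our main result is as follows. The operation $\rtimes$ is given in Definitions \ref{concat-def} and \ref{family-def}.

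\begin{thm}\label{main-thm}
Let $T$ be a complete first-order theory.
\begin{enumerate}
\item Let $p$ be a complete type generically stable over $A$, let $a \models p \rest A$, and let $\pi$ be a partial type generically stable over $Aa$. Then $\pi \rtimes p$ is generically stable over $A$. This also holds in continuous logic.
\item If $\mu$ is a generically stable measure and $(\nu_a)$ is a definable family of generically stable measures, then $\nu \rtimes \mu$ is generically stable.
\item A measure that is Borel-definable over $M$ is generically stable over $M$ if and only if it does not have the order property over $M$.
\end{enumerate}
\end{thm}

Simon's example shows that the completeness of $p$ cannot be dropped from (1). Taking $\pi$ complete and independent of $a$, or $(\nu_a)$ constant, gives back the product theorem of \cite{CGH26}, which we do not use. We leave two matters unresolved.

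\begin{question} \
\begin{itemize}
\item Which partial types can play the role of $p$ in (1), for all $\pi$ at once?
\item Can the number of exceptional terms in a Morley sequence of $\pi \rtimes p$ be bounded explicitly in terms of such bounds for $p$ and $\pi$?
\end{itemize}
\end{question}

There are two further applications. The first is that definable groups with an invariant generically stable type or measure are closed under extensions (Corollary \ref{groups}). In NIP theories this goes back to the corresponding result on fsg groups in \cite{HPP}. The second is that GS-independence, which has base monotonicity in treeless theories \cite{KRS}, has it in every theory when the base is enlarged by a generically stable tuple (Corollary \ref{base-mon}).

Section \ref{prelim} recalls what we need about measures, and Section \ref{gs-types} what we need about partial types. Parts (1) and (3) of Theorem \ref{main-thm} are proved in Sections \ref{concat-sec} and \ref{order-sec}. Section \ref{applications} deduces part (2) and gives the applications.

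\section{Preliminaries}\label{prelim}

\subsection{Conventions}

We work in a monster model $\U$ of a complete theory $T$. Sets, tuples, and index sets are small, but tuples may be infinite. We write $|T|$ for the size of the language plus $\aleph_0$. In Sections \ref{gs-types} and \ref{concat-sec}, $T$ may be continuous. Whenever measures are discussed, $T$ is discrete and $M$ is a small model.

\subsection{Keisler measures}

Let $\Meas_x(B)$ be the compact space of finitely additive probability measures on formulas over $B$ in the variables $x$. We identify its members with regular Borel measures on $S_x(B)$. The complete types are the $\{0,1\}$-valued measures, and they form a closed subset.

A global measure $\mu \in \Meas_x(\U)$ is \emph{Borel-definable} [\emph{definable}] over $M$ if, for every formula $\varphi(x,z)$ over $M$, the number $\mu(\varphi(x,b))$ is a Borel [continuous] function of $\tp(b/M)$. Call this function $\mu(\varphi)$. For $\rho \in \Meas_z(M)$, define $\mu \otimes \rho \in \Meas_{xz}(M)$ by
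$$(\mu \otimes \rho)(\varphi) := \int \mu(\varphi) \, d\rho.$$
This operation commutes with discarding variables from $z$.

For a finite linear order $I$ with last element $t$, let $\mu^{(I)} := \mu(x_t) \otimes \mu^{(I \setminus \{t\})}$, a measure over $M$ in the variables $x_I$. Its marginal on $x_J$ is $\mu^{(J)}$ for each $J \subseteq I$. Hence $\mu^{(I)}$ makes sense for every linear order $I$. We never use associativity of $\otimes$, which can fail for Borel-definable measures.

\begin{defin}[\cite{CGH23}]
Let $\mu$ be Borel-definable over $M$. A \emph{Keisler--Morley measure} in $\mu$ is a global measure $\Lambda$ in the variables $x_\omega = \seq{x_i : i < \omega}$ whose restriction to $M$ is $\mu^{(\omega)}$.
\begin{enumerate}
\item $\mu$ is \emph{self-averaging} over $M$ if $\lim_i \Lambda(\varphi(x_i,b)) = \mu(\varphi(x,b))$ for every such $\Lambda$ and every formula $\varphi(x,b)$ over $\U$.
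\item $\mu$ has the \emph{order property} over $M$ if there are such a $\Lambda$, a formula $\varphi$, tuples $\seq{b_j : j < \omega}$ in $\U$, and reals $r < s$ such that $\Lambda(\varphi(x_i,b_j)) \le r$ when $i \le j$ and $\Lambda(\varphi(x_i,b_j)) \ge s$ when $i > j$.\footnote{One can also define $\mu^{(I)}$ by multiplying in the opposite order. By compactness, this affects neither notion. For the order property, reverse a finite pattern, negate the formula, and shift the parameters by one place.}
\end{enumerate}
\end{defin}

\begin{remark}\label{parameters}
A global measure $\Lambda(x)$ and a tuple $b$ give the measure $\theta(x,z) \mapsto \Lambda(\theta(x,b))$ over $M$, whose $z$-marginal is $\tp(b/M)$. Conversely, a measure over $M$ with $z$-marginal $\tp(b/M)$ defines a measure in $x$ over $Mb$, and this extends to a global measure.
\end{remark}

A measure $\mu$ is \emph{fim} over $M$ \cite{HPS} if for every $\varphi(x,z)$ there are formulas $\theta_n$ over $M$ with $\mu^{(n)}(\theta_n) \to 1$ such that the following holds. For each $\varepsilon > 0$ and all large $n$, whenever $\theta_n(a_0, \dots, a_{n-1})$ holds and $b \in \U$, the proportion of $i < n$ with $\varphi(a_i,b)$ is within $\varepsilon$ of $\mu(\varphi(x,b))$. Such a measure is definable over $M$.

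\begin{fact}\label{cgh-fact}
Let $\mu$ be Borel-definable over $M$.
\begin{enumerate}
\item \cite[Theorem 1.1]{CGH26} $\mu$ is fim over $M$ if and only if it is self-averaging over $M$. In this case, $\mu$ is called \emph{generically stable} over $M$.
\item \cite[Proposition 2.6]{CGH23} If $\mu$ is self-averaging over $M$, then it does not have the order property over $M$.
\end{enumerate}
\end{fact}

\subsection{Randomizations}

The randomization $T^R$ is a continuous theory whose elements are random elements of models of $T$. We suppress its auxiliary sort of events. All we need is the following; see \cite{BYK} or \cite[Section 2]{CGH26}.

\begin{fact}\label{random-fact}
The monster model of $T^R$ contains a set $M^c$, the constant random elements from $M$. Each tuple $a$ has a \emph{law} in $\Meas_x(M)$, compatibly with taking subtuples, and $\tp(a/M^c) \mapsto \law(a)$ is a homeomorphism from $S_x(M^c)$ onto $\Meas_x(M)$.
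\end{fact}

For $\psi$ a continuous function on $S_x(M)$, we write $\E[\psi(a)]$ for its integral against $\law(a)$. Since types amalgamate, so do measures: if $\sigma_j \in \Meas_{xz_j}(M)$ all have the same $x$-marginal and the tuples $z_j$ are disjoint, then some measure over $M$ has every $\sigma_j$ as a marginal.

\section{Generically stable types}\label{gs-types}

The material in this section comes from \cite[Section 2]{Sim} and \cite{KRS}. We phrase it so that it also applies in continuous logic, and include the short proofs.

\begin{defin}
A \emph{partial type} $\pi(y)$ is given by a nonempty closed set $[\pi] \subseteq S_y(\U)$. It is \emph{complete} if $[\pi]$ is a singleton. We write $c \models \pi \rest B$ if $\tp(c/B)$ has an extension in $[\pi]$. We say that $\pi$ is \emph{ind-definable} over $A$ if $[\pi]$ is $\Aut(\U/A)$-invariant and, for each finite tuple of variables $z$, the set $\{(c,b) : c \models \pi \rest Ab\}$ is type-definable over $A$.
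\end{defin}

\begin{remark}\label{axioms}
If $\pi$ is ind-definable over $A$, then the relation $c \models \pi \rest B$, for $B \supseteq A$, has three properties.
\begin{enumerate}
\item \underline{Closedness}: $c \models \pi \rest Ab$ is a type-definable condition on $(c,b)$ over $A$. In particular, it is invariant under $\Aut(\U/A)$.
\item \underline{Finite character}: $c \models \pi \rest B$ if and only if $c \models \pi \rest Ab$ for all finite $b$ from $B$.
\item \underline{Extension}: If $c \models \pi \rest B$ and $B \subseteq B'$, then some $c' \equiv_B c$ realizes $\pi \rest B'$.
\end{enumerate}
Conversely, a nonempty relation with these properties comes from a unique partial type ind-definable over $A$. Indeed, let $[\pi]$ consist of the global types whose restriction to each $Ab$ satisfies the relation, and use extension and compactness.
\end{remark}

\begin{defin}
Let $\pi$ be ind-definable over $A$ and let $B \supseteq A$. A well-ordered sequence $\seq{c_i : i \in I}$ is \emph{independent in $\pi$ over $B$} (or a \emph{Morley sequence}) if $c_i \models \pi \rest Bc_{<i}$ for all $i$. We say that $\pi$ is \emph{generically stable} over $A$ if, whenever $\seq{c_i : i < \omega}$ is independent in $\pi$ over $A$, all cluster points of $\seq{\tp(c_i/\U) : i < \omega}$ lie in $[\pi]$.
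\end{defin}

In discrete logic, this says that each formula of $\pi$ holds of all but finitely many $c_i$, which is Simon's definition. For complete types it is the notion of \cite{PT}, where definability is automatic. We call $\tp(a/A)$ generically stable if it has a complete global extension that is generically stable over $A$.

\begin{remark}[Uniqueness]\label{uniqueness}
If $p$ is complete and ind-definable over $A \subseteq B$, then two sequences of the same length that are independent in $p$ over $B$ have the same type over $B$. This follows from invariance by induction on the length. It is false for partial types.
\end{remark}

\begin{lem}[Local character]\label{local-char}
Let $\pi(y)$ be generically stable over $A$, let $B \supseteq A$, and let $\kappa \ge |T| + |B| + |y|$. If $\seq{c_i : i \in I}$ is independent in $\pi$ over $A$, then all but at most $\kappa$ of the $c_i$ realize $\pi \rest B$.
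\end{lem}
\begin{proof}
The space $S_y(B)$ has weight at most $\kappa$. So the open set of types with no extension in $[\pi]$ is a union of at most $\kappa$ closed sets. If one of these contained $\tp(c_i/B)$ for infinitely many $i$, we would get an independent subsequence of length $\omega$ with a cluster point outside $[\pi]$.
\end{proof}

\begin{lem}[Symmetry]\label{symmetry}
Let $\pi$ be generically stable over $A \subseteq B$, and let $p$ be a complete $B$-invariant type. If $c \models \pi \rest B$ and $d \models p \rest Bc$, then $c \models \pi \rest Bd$.
\end{lem}
\begin{proof}
Let $\kappa := |T| + |Bcd|$. By extension, there is $\seq{c_i : i < \kappa^+}$ independent in $\pi$ over $B$ with $c_i \equiv_B c$ for all $i$. Let $d'$ realize $p$ over $B$ and all the $c_i$. By local character, some $c_i$ realizes $\pi \rest Bd'$. Since $p$ is $B$-invariant, $c_i d' \equiv_B cd$.
\end{proof}

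\begin{defin}[Concatenation]\label{concat-def}
Let $p(x)$ be complete and ind-definable over $A$, let $a_* \models p \rest A$, and let $\pi(y)$ be ind-definable over $Aa_*$. For $a \models p \rest A$, let $\pi_a$ be the image of $\pi$ under any automorphism over $A$ sending $a_*$ to $a$. Define $\pi \rtimes p$ by
$$ac \models (\pi \rtimes p) \rest B \quad \text{if and only if} \quad a \models p \rest B \text{ and } c \models \pi_a \rest Ba.$$
\end{defin}

This relation clearly has closedness and finite character. For extension from $B$ to $B'$, first move $ac$ over $B$ so that $a \models p \rest B'$, then apply extension for $\pi_a$. Thus $\pi \rtimes p$ is ind-definable over $A$. It is complete when $\pi$ is.

\section{Concatenation preserves generic stability}\label{concat-sec}

Throughout this section, $p(x)$ is complete and generically stable over $A$, and $\pi_a(y)$ is generically stable over $Aa$ for $a \models p \rest A$, as in Definition \ref{concat-def}. Put $\kappa := |T| + |A| + |x| + |y|$. We also fix a finite tuple of variables $z$ and a set $Z$ of triples $(a,c,b)$ in the variables $(x,y,z)$ that is type-definable over $A$.

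We will show that if one parameter puts a whole independent sequence of pairs in $Z$, then another does so with arbitrarily many independent points in each fiber.

\begin{defin}
Let $I$ be a well-ordered set and let $\alpha$ be an ordinal. An \emph{$(I,\alpha)$-array} consists of tuples $\seq{a_i : i \in I}$ and $\seq{c_i^\ell : \ell < \alpha, i \in I}$ such that:
\begin{enumerate}
\item $\seq{a_i : i \in I}$ is independent in $p$ over $A$.
\item $c_i^\ell$ realizes $\pi_{a_i}$ over $A$, all of $a_I$, and all the $c_{i'}^{\ell'}$ with $(\ell',i')$ lexicographically below $(\ell,i)$.
\end{enumerate}
The array is \emph{caught by $b$} if $(a_i,c_i^\ell,b) \in Z$ for all $i$ and $\ell$. It is \emph{caught} if it is caught by some $b$.
\end{defin}

\begin{remark}\label{compactness}
Restricting to subsets of $I$ and $\alpha$ gives an array again. By closedness and finite character, being an array caught by $b$ is a type-definable condition that can be checked on finite subarrays. Thus, by compactness, a caught $(I,\alpha)$-array exists provided that caught $(k,n)$-arrays exist for all finite $k \le |I|$ and $n \le \alpha$.
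\end{remark}

\begin{lem}\label{first-row}
If $\seq{a_i c_i : i < \omega}$ is independent in $\pi \rtimes p$ over $A$, then it is an $(\omega,1)$-array.
\end{lem}
\begin{proof}
Fix $i$. We show by induction on $j \ge i$ that $c_i \models \pi_{a_i} \rest Aa_{\le j}c_{<i}$. For $j = i$, this is the hypothesis. For the successor step, $a_{j+1}$ realizes $p$ over $Aa_{\le j}c_{\le i}$, so Lemma \ref{symmetry} applies. Conclude by finite character.
\end{proof}

\begin{lem}\label{copies}
Let $J$ be well-ordered, and let $D \supseteq A$ contain realizations $\seq{a_i : i \in J}$ of $p \rest A$. Suppose $m = \seq{m_i : i \in J}$ satisfies $m_i \models \pi_{a_i} \rest Dm_{<i}$ for all $i$. Then there are $m^s \equiv_D m$, for $s < \kappa^+$, such that $\seq{m_i^s : s < \kappa^+}$ is independent in $\pi_{a_i}$ over $D$ for each $i \in J$.
\end{lem}
\begin{proof}
Given the set $E$ of all the earlier copies, we choose $m_i^s$ by induction on $i$ so that $m^s_{\le i} \equiv_D m_{\le i}$ and $m_i^s \models \pi_{a_i} \rest DEm^s_{<i}$. To do so, pick $c$ with $m^s_{<i}c \equiv_D m_{\le i}$. By invariance, $c \models \pi_{a_i} \rest Dm^s_{<i}$. Now apply extension.
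\end{proof}

The heart of the proof is the next lemma. We produce many parameters that agree on the fibers over one independent sequence and vary on the fibers over another. Uniqueness then lets us identify the two sequences.

\begin{lem}[Adding a row]\label{add-row}
Let $1 \le n < \omega$. If there are caught $(k,n)$-arrays for all $k < \omega$, then there are caught $(k,n+1)$-arrays for all $k < \omega$.
\end{lem}
\begin{proof}
Fix $k \ge 1$. Let $I := I_* + I_0 + \dots + I_{k-1}$, where each summand has order type $\kappa^{++}$. By Remark \ref{compactness}, there is an $(I,n)$-array $(a_i,c_i^\ell)$ caught by some $b$. Set
$$D := A \cup a_I \cup \{c_i^\ell : i \in I_*,\ \ell < n\}, \qquad m^j := \seq{c_i^{n-1} : i \in I_j} \quad (j < k).$$
By the definition of an array, each entry $m_i^j$ realizes $\pi_{a_i}$ over $Dm^0 \dots m^{j-1}m^j_{<i}$.

\underline{A tree of parameters.} By induction on $j < k$, we choose tuples $m_\eta = \seq{m_{\eta,i} : i \in I_j}$, for $\eta \in {}^{j+1}\kappa^+$, such that:
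\begin{enumerate}
\item[(a)] $m_{\eta \rest 1} \dots m_{\eta \rest j} m_\eta \equiv_D m^0 \dots m^j$.
\item[(b)] For $\nu \in {}^j\kappa^+$ and $i \in I_j$, the sequence $\seq{m_{\nu^\frown s,i} : s < \kappa^+}$ is independent in $\pi_{a_i}$ over $Aa_i$.
\end{enumerate}
Given $\nu \in {}^j\kappa^+$, pick $m'$ with $m_{\nu \rest 1} \dots m_\nu m' \equiv_D m^0 \dots m^j$. Then apply Lemma \ref{copies} to $m'$ over $Dm_{\nu \rest 1} \dots m_\nu$.

Now for each $\eta \in {}^k\kappa^+$, choose $b_\eta$ with
\begin{equation}\label{branch}
m_{\eta \rest 1} \dots m_\eta \, b_\eta \equiv_D m^0 \dots m^{k-1} \, b.
\end{equation}
In particular $b_\eta \equiv_D b$, so every $b_\eta$ catches the subarray indexed by $I_*$. Let $B$ consist of $A$ and all the $b_\eta$. Note that $|B| \le \kappa^+$.

\underline{Identifying two independent sequences.} Each summand of $I$ indexes a sequence of length $\kappa^{++}$ independent in $p$ over $A$. By repeated use of local character, we can choose $u_0 < \dots < u_{k-1}$ in $I_*$ so that $\seq{a_{u_j} : j < k}$ is independent in $p$ over $B$. In the same way, we can choose $v_j \in I_j$ so that $\seq{a_{v_j} : j < k}$ is independent in $p$ over $B$. Write $d_j := a_{v_j}$.

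By Remark \ref{uniqueness}, there is $f \in \Aut(\U/B)$ with $f(a_{u_j}) = d_j$ for all $j < k$. Put $e_j^\ell := f(c_{u_j}^\ell)$ for $\ell < n$. Then $(d_j,e_j^\ell)$ is a $(k,n)$-array. As $f$ fixes $B$, it is caught by \emph{every} $b_\eta$.

\underline{Choosing a branch.} We define $\eta(j)$ and $e_j^n$ by induction on $j < k$. Let $\nu := \eta \rest j$. Let $B_j$ consist of $A$, the $(k,n)$-array just built, and $e_0^n, \dots, e_{j-1}^n$. It has size at most $\kappa$. By (b) and local character, there is $s < \kappa^+$ such that $m_{\nu^\frown s,v_j} \models \pi_{d_j} \rest B_j$. Set $\eta(j) := s$ and $e_j^n := m_{\nu^\frown s,v_j}$.

The result is a $(k,n+1)$-array. Its first $n$ rows are caught by $b_\eta$. By (\ref{branch}), $(d_j,e_j^n,b_\eta)$ has the same type over $A$ as $(a_{v_j},c_{v_j}^{n-1},b)$, which is in $Z$. So $b_\eta$ catches the last row too.
\end{proof}

\begin{thm}\label{transitivity}
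$\pi \rtimes p$ is generically stable over $A$.
\end{thm}
\begin{proof}
Suppose not. Let $\seq{a_i c_i : i < \omega}$ be independent in $\pi \rtimes p$ over $A$, with a cluster point $r \notin [\pi \rtimes p]$. There is a finite $b$ such that the realizations $ac$ of $r \rest Ab$ do not realize $(\pi \rtimes p) \rest Ab$. In other words, $\tp(acb/A)$ is outside the closed subset of $S_{xyz}(A)$ defined by
$$G := \{(a',c',b') : a'c' \models (\pi \rtimes p) \rest Ab'\}.$$
Let $Z$ be defined by a closed neighborhood of $\tp(acb/A)$ that misses $G$. Then $(a_i,c_i,b) \in Z$ for infinitely many $i$, and after passing to a subsequence, for all $i$.

By Lemma \ref{first-row}, there is a caught $(\omega,1)$-array. By Lemma \ref{add-row} and Remark \ref{compactness}, there is a $(\kappa^+,\kappa^+)$-array $(d_i,e_i^\ell)$ caught by some $b'$. By local character for $p$, some $d_i$ realizes $p \rest Ab'$. The sequence $\seq{e_i^\ell : \ell < \kappa^+}$ is independent in $\pi_{d_i}$ over $Ad_i$. So by local character again, some $e_i^\ell$ realizes $\pi_{d_i} \rest Ad_ib'$. Then $(d_i,e_i^\ell,b') \in G \cap Z$, a contradiction.
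\end{proof}

\begin{cor}\label{iterate}
If $\tp(a_\alpha/Aa_{<\alpha})$ is generically stable for every $\alpha < \gamma$, then so is $\tp(a_{<\gamma}/A)$.
\end{cor}
\begin{proof}
We build an increasing chain of complete types $p_\alpha \supseteq \tp(a_{<\alpha}/A)$, each generically stable over $A$. At successors, use Theorem \ref{transitivity}. At limits, take unions. An independent sequence in the union projects to an independent sequence in each earlier $p_\beta$, and convergence is checked on finitely many variables at a time.
\end{proof}

\section{The order property for measures}\label{order-sec}

In this section, $\mu$ is Borel-definable over $M$, and all other measures and formulas are over $M$. For $\sigma(\chi) > 0$, we write $\sigma(\theta \mid \chi) := \sigma(\theta \wedge \chi)/\sigma(\chi)$.

\subsection{Conditioning an independent sequence}

In \cite[Section 4]{CGH26}, random parameters are handled by a Hewitt--Savage argument, for a measure already known to be definable and to commute with itself. We know neither of these things about $\mu$. Our substitute is that disjoint subsequences are probabilistically independent, however they are interleaved.

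\begin{lem}\label{dissociation}
If $J$ and $J'$ are disjoint finite subsets of a linear order $I$, then
$$\mu^{(I)}(\theta(x_J) \wedge \theta'(x_{J'})) = \mu^{(J)}(\theta) \, \mu^{(J')}(\theta').$$
\end{lem}
\begin{proof}
We work by induction on $|J \cup J'|$, the case where one set is empty being trivial. Say that the last element $t$ of $J \cup J'$ is in $J$, and let $J_0 := J \setminus \{t\}$. Integrating out $x_t$ turns $\theta$ into a Borel function $\mu(\theta)$ on $S_{x_{J_0}}(M)$. The left hand side is the integral of $\mu(\theta)$ against the measure
$$\xi(x_{J_0}) \mapsto \mu^{(J_0 \cup J')}(\xi \wedge \theta').$$
By the induction hypothesis, this measure agrees with $\mu^{(J')}(\theta') \cdot \mu^{(J_0)}$ on formulas. By regularity, it does so on Borel sets. The result follows.
\end{proof}

\begin{lem}\label{conditioning}
Let $\sigma$ be a measure and let $\sigma(\chi) > 0$.
\begin{enumerate}
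\item If $\sigma(\theta_k \wedge \theta_l) = \sigma(\theta_k)\sigma(\theta_l)$ for all $k < l < \omega$, then $\sigma(\theta_k \mid \chi) - \sigma(\theta_k) \to 0$.
\item Suppose that $\sigma$ has marginal $\mu^{(I)}$ on $x_I$, and that $\seq{J_k : k < \omega}$ are pairwise disjoint subsets of $I$ of size $n$. Then the marginals of $\sigma(\cdot \mid \chi)$ on $x_{J_k}$, with the variables renamed $x_0, \dots, x_{n-1}$ in order, converge to $\mu^{(n)}$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), the functions $1_{\theta_k} - \sigma(\theta_k)$ are orthogonal in $L^2(\sigma)$ and have norm at most one. By Bessel's inequality, their inner products with $1_\chi$ tend to zero. For (2), apply (1) to the formulas $\theta(x_{J_k})$, using Lemma \ref{dissociation}.
\end{proof}

Fix now a formula $\varphi(x,z)$ and a type $q \in S_z(M)$.

\begin{defin}
Let $I$ be a linear order and let $t$ be a real. An \emph{$(I,t)$-witness} is a measure $\sigma$, in variables that include $x_I$ and $z$, which has marginals $\mu^{(I)}$ and $q$ and satisfies $\sigma(\varphi(x_i,z)) \ge t$ for all $i \in I$. We call $t$ \emph{attainable} if there is an $(n,t)$-witness for every $n < \omega$.
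\end{defin}

By compactness of the spaces of measures, there is a largest attainable number $s$, and there is an $(I,s)$-witness for every $I$. Maximality makes the value $s$ insensitive to conditioning:

\begin{lem}\label{maximal}
If $\sigma$ is an $(\omega,s)$-witness and $\chi$ is a formula in any of its variables with $\sigma(\chi) > 0$, then $\sigma(\varphi(x_i,z) \mid \chi) \to s$.
\end{lem}
\begin{proof}
Suppose that $\sigma(\varphi(x_i,z) \mid \chi) \ge t > s$ for infinitely many $i$. Fix $n$, and take pairwise disjoint sets $J_k$, each consisting of $n$ such indices. Consider the marginals of $\sigma(\cdot \mid \chi)$ on $(x_{J_k},z)$. They have $z$-marginal $q$, because $q$ is a type. By Lemma \ref{conditioning}(2), any cluster point of them is an $(n,t)$-witness. So $t$ is attainable, which is impossible.

Thus $\limsup_i \sigma(\varphi(x_i,z) \mid \chi) \le s$. This finishes the proof if $\sigma(\chi) = 1$. Otherwise the same bound holds for $\neg\chi$. Since
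$$s \le \sigma(\varphi(x_i,z)) = \sigma(\chi)\,\sigma(\varphi(x_i,z) \mid \chi) + \sigma(\neg\chi)\,\sigma(\varphi(x_i,z) \mid \neg\chi),$$
we also get $\liminf_i \sigma(\varphi(x_i,z) \mid \chi) \ge s$.
\end{proof}

\subsection{Failure of generic stability gives the order property}

\begin{thm}\label{order-thm}
Let $\mu$ be Borel-definable over $M$. Then $\mu$ is generically stable over $M$ if and only if it does not have the order property over $M$.
\end{thm}
\begin{proof}
By Fact \ref{cgh-fact}, it suffices to derive the order property from a failure of self-averaging. Let $\Lambda$ and $\varphi(x,b)$ witness such a failure, and let $r := \mu(\varphi(x,b))$. Negating $\varphi$ if necessary, there is $\varepsilon > 0$ such that $\Lambda(\varphi(x_i,b)) \ge r + \varepsilon$ for infinitely many $i$. Let $q := \tp(b/M)$ and let $s$ be the largest attainable number for $\varphi$ and $q$. By Remark \ref{parameters}, $s > r$.

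Fix $n \ge 1$ and let $I := I_0 + \dots + I_{n-1}$, where each summand has order type $\omega$.

\underline{Concatenation.} For $j < n$, start with an $(I_0 + \dots + I_j, s)$-witness $\rho$ having no extra variables. For $t_1 < \dots < t_m$ in the remaining summands, form
$$\mu(x_{t_m}) \otimes ( \cdots \otimes (\mu(x_{t_1}) \otimes \rho) \cdots).$$
These measures are coherent, so they define a measure $\sigma_j$ in $(x_I,z)$. Its marginals are $\mu^{(I)}$ and $q$. For distinct $t, t'$ beyond $I_j$, the fact that $q$ is a type gives
\begin{equation}\label{generic-part}
\sigma_j(\varphi(x_t,z)) = r, \qquad \sigma_j(\varphi(x_t,z) \wedge \varphi(x_{t'},z)) = r^2.
\end{equation}

\underline{Amalgamation.} The $\sigma_j$ all have the same marginal on $x_I$. So there is a measure $\tau$ in $(x_I, z_0, \dots, z_{n-1})$ whose marginal on $(x_I,z_j)$ is $\sigma_j$ for each $j$. Let $\bar q(z_0, \dots, z_{n-1})$ be a complete type in the support of the marginal of $\tau$ on the $z_j$'s. Thus $\tau(\chi) > 0$ for all $\chi \in \bar q$.

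\underline{Conditioning.} Let $J_k$ consist of the $k$th element of each summand of $I$. For $\chi \in \bar q$, let $\tau_{\chi,k}$ be the marginal of $\tau(\cdot \mid \chi)$ on $x_{J_k}$ and the $z_j$'s, with $x_{J_k}$ renamed $x_0, \dots, x_{n-1}$. As $k \to \infty$:
\begin{itemize}
\item The marginal of $\tau_{\chi,k}$ on $x_0, \dots, x_{n-1}$ tends to $\mu^{(n)}$, by Lemma \ref{conditioning}(2).
\item If $i \le j$, then $\tau_{\chi,k}(\varphi(x_i,z_j)) \to s$, by Lemma \ref{maximal} applied to the variables $x_{I_i}$ and $z_j$.
\item If $i > j$, then $\tau_{\chi,k}(\varphi(x_i,z_j)) \to r$, by (\ref{generic-part}) and Lemma \ref{conditioning}(1).
\end{itemize}
Take a cluster point in $k$, and then a cluster point as $\chi$ ranges over the directed set $\bar q$. We obtain a measure with marginals $\mu^{(n)}$ and $\bar q$, under which $\varphi(x_i,z_j)$ has measure $s$ for $i \le j$ and $r$ for $i > j$.

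Finally, take a cluster point as $n \to \infty$. This gives a measure in $(x_\omega,z_\omega)$ with the same pattern of values, whose marginals are $\mu^{(\omega)}$ and a complete type. Let $\seq{b_j : j < \omega}$ realize that type. By Remark \ref{parameters}, there is a Keisler--Morley measure $\Lambda'$ such that $\Lambda'(\neg\varphi(x_i,b_j))$ is $1-s$ for $i \le j$ and $1-r$ for $i > j$. This is the order property.
\end{proof}

\section{Applications}\label{applications}

\subsection{Families of measures}

\begin{defin}\label{family-def}
Let $\nu_a \in \Meas_y(\U)$ be given for each tuple $a$ in the variables $x$. The family $(\nu_a)$ is \emph{definable} over $M$ if, for each formula $\varphi(x,y,z)$ over $M$, the number $\nu_a(\varphi(a,y,b))$ is a continuous function $\nu(\varphi)$ of $\tp(ab/M)$. If $\mu \in \Meas_x(\U)$ is also definable over $M$, we set
$$(\nu \rtimes \mu)(\varphi(x,y,b)) := \int \nu(\varphi)(x,b) \, d\mu(x).$$
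\end{defin}

By uniform approximation, $\nu(\psi)$ and $\mu(\psi)$ are defined and continuous for all continuous functions $\psi$ of types over $M$. In particular, $\nu \rtimes \mu$ is definable over $M$.

\begin{thm}\label{measure-thm}
Let $\mu$ be generically stable over $M$. Let $(\nu_a)$ be definable over $M$, with each $\nu_a$ generically stable over some small model. Then $\lambda := \nu \rtimes \mu$ is generically stable over $M$.
\end{thm}
\begin{proof}
We work in $T^R$ over $M^c$. Define $p$ and $\pi_a$ by requiring, for all formulas $\varphi$ over $M$ and all finite $b$ from $B$:
\begin{align*}
a \models p \rest B \quad &\text{if and only if} \quad \E[\varphi(a,b)] = \E[\mu(\varphi)(b)], \\
c \models \pi_a \rest Ba \quad &\text{if and only if} \quad \E[\varphi(a,c,b)] = \E[\nu(\varphi)(a,b)].
\end{align*}
In each case, the right hand side prescribes a measure over $M$ with the correct marginal on the parameters. By Fact \ref{random-fact} and Remark \ref{axioms}, $p$ and $\pi_a$ are complete types, ind-definable over $M^c$ and $M^ca$ respectively. (The type $p$ is Ben Yaacov's transfer of $\mu$; see \cite[Section 2]{CGH26}.)

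\textbf{Claim:} $p$ is generically stable over $M^c$, and $\pi_a$ is generically stable over $M^ca$ for $a \models p \rest M^c$.

\textbf{Proof of Claim:} For $p$ this is in \cite{CGH23}, and we adapt the averaging argument given there. Fix $\varphi(x,y,z)$ and let $\psi := \varphi - \nu(\varphi)$. The function
$$H_n(x,y_0,\dots,y_{n-1}) := \sup_z \Big| \frac{1}{n} \sum_{j<n} \psi(x,y_j,z) \Big|$$
is continuous on types over $M$. Let $G_n(x)$ be obtained from $H_n$ by integrating out $y_{n-1}, \dots, y_0$ in turn against $\nu_x$. Then $G_n$ is continuous on $S_x(M)$ and $0 \le G_n \le 1$. Since each measure of the family is fim, $G_n \to 0$ pointwise. By dominated convergence, $\int G_n \, d\mu \to 0$.

Let $\seq{c_i : i < \omega}$ be independent in $\pi_a$ over $M^ca$, and let $b$ be any random tuple. For all $i_0 < \dots < i_{n-1}$,
$$\Big| \frac{1}{n} \sum_{j<n} \E[\psi(a,c_{i_j},b)] \Big| \le \E[H_n(a,c_{i_0},\dots,c_{i_{n-1}})] = \int G_n \, d\mu.$$
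So for $\varepsilon > 0$, the number $\E[\psi(a,c_i,b)]$ can be at least $\varepsilon$, or at most $-\varepsilon$, for only finitely many $i$. Hence it tends to zero. As $\varphi$ and $b$ were arbitrary, the types of the $c_i$ converge to $\pi_a$. The same computation, for the constant family with value $\mu$ and no parameter $a$, handles $p$. \hfill $\dag_{\textbf{Claim}}$

By Theorem \ref{transitivity}, $\pi \rtimes p$ is generically stable over $M^c$. Unwinding the definitions, $ac$ realizes it over $M^cb$ exactly when $\law(acb) = \lambda \otimes \law(b)$. In particular, a sequence with law $\lambda^{(\omega)}$ is independent in $\pi \rtimes p$.

Now let $\Lambda$ be a Keisler--Morley measure in $\lambda$ and let $b \in \U$. By Remark \ref{parameters} and Fact \ref{random-fact}, the measure over $M$ determined by $\Lambda$ and $b$ is the law of some $(\seq{a_ic_i : i < \omega}, b')$. Since $\law(b') = \tp(b/M)$,
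$$\Lambda(\varphi(x_i,y_i,b)) = \E[\varphi(a_i,c_i,b')] \longrightarrow \E[\lambda(\varphi)(b')] = \lambda(\varphi(x,y,b)).$$
So $\lambda$ is self-averaging, and we are done by Fact \ref{cgh-fact}.
\end{proof}

\subsection{Extensions of groups}

A definable group is called \emph{generically stable} if it carries a left-invariant generically stable type \cite{PT}, and \emph{fim} if it carries a left-invariant generically stable measure \cite{CGK}. Without a definable section, an extension need not be in definable bijection with a product. This is where non-constant families are needed.

\begin{cor}\label{groups}
Let $G$ be a definable group and let $N$ be a definable normal subgroup. If $N$ and $G/N$ are fim [generically stable], then so is $G$.
\end{cor}
\begin{proof}
Work in $T^{\mathrm{eq}}$, with $f : G \to G/N$ the quotient map. Let $\nu$ and $\mu$ be the given measures on $N$ and $G/N$, and let $M$ be a model over which all the data are defined and both measures are generically stable.

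For $a \in G/N$, let $\nu_a := g\nu$, where $f(g) = a$. This does not depend on $g$, as $\nu$ is left-invariant. It is generically stable, being a translate of $\nu$. For $a \notin G/N$, let $\nu_a$ be a fixed Dirac measure at a point of $M$.

For $a = f(g)$, the number $\nu_a(\varphi(a,y,b)) = \nu(\varphi(f(g),gy,b))$ is a continuous function of $\tp(gb/M)$ that depends only on $\tp(ab/M)$. A continuous surjection of compact Hausdorff spaces is a quotient map, so $(\nu_a)$ is definable over $M$.

By Theorem \ref{measure-thm}, $\lambda := \nu \rtimes \mu$ is generically stable. It concentrates on the graph of $f$, so we may view it as a measure on $G$. For $h \in G$ we have $h\nu_a = \nu_{f(h)a}$. Since $\mu$ is left-invariant, $h\lambda = \lambda$. Finally, if $\mu$ and $\nu$ are types, then so is $\lambda$.
\end{proof}

\subsection{Base monotonicity}

Following \cite{KRS}, write $d \GS_A c$ if, for every partial type $\pi$ generically stable over $A$, $c \models \pi \rest A$ implies $c \models \pi \rest Ad$. The next result uses Theorem \ref{transitivity} for partial $\pi$.

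\begin{cor}\label{base-mon}
If $\tp(a/A)$ is generically stable and $d \GS_A ac$, then $d \GS_{Aa} c$.
\end{cor}
\begin{proof}
Let $p \supseteq \tp(a/A)$ be complete and generically stable over $A$. Let $\pi$ be generically stable over $Aa$ with $c \models \pi \rest Aa$. Then $ac \models (\pi \rtimes p) \rest A$, and $\pi \rtimes p$ is generically stable over $A$. So $ac \models (\pi \rtimes p) \rest Ad$, and hence $c \models \pi \rest Aad$.
\end{proof}

\subsection{Conclusion}

The following statement gathers what we now know about generically stable measures, with no hypothesis on the theory.

\begin{cor}
Let $\mu$ be Borel-definable over $M$ and without the order property over $M$. Then:
\begin{enumerate}
\item $\mu$ is fim over $M$. In particular, it is definable over $M$ and finitely satisfiable in $M$.
\item If $(\nu_a)$ is a family definable over $M$, and each $\nu_a$ fails the order property over some small model containing $Ma$, then $\nu \rtimes \mu$ is fim over $M$ and does not have the order property over $M$.
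\end{enumerate}
\end{cor}
\begin{proof} \
\begin{enumerate}
\item By Theorem \ref{order-thm}. Definability and finite satisfiability are standard consequences of being fim; see \cite[Section 1]{CGH23}.
\item Each $\nu_a$ is definable over any model containing $Ma$, so Theorem \ref{order-thm} shows that it is generically stable. Now use Theorem \ref{measure-thm} and Fact \ref{cgh-fact}. \qedhere
\end{enumerate}
\end{proof}

\end{document}
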